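\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\KW}{KW}

\title[Few vertices and fundamental group $\Z^n$]{On the least number of vertices of a simplicial complex\\ with fundamental group $\Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

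\begin{abstract}
We construct simplicial complexes with fundamental group $\Z^n$ on
$O(n\log\log\log n/\sqrt{\log n\log\log n})$ vertices, and we prove that every such complex has at least $n\exp(-O(\sqrt{\log n}))$ vertices. This improves the bounds $O(n)$ and $\Omega(n^{3/4})$ of Frick and Superdock and disproves their conjecture that the minimum is linear. The construction uses products of abelian covers, and the lower bound uses small-set expansion. The squares of our bounds hold for the least number of generators in a presentation of $\Z^n$ with relators of length at most three.
\end{abstract}

\maketitle

\section{Introduction}

For a finitely presented group $G$, let $\KW(G)$ be the least number of vertices of a connected simplicial complex with fundamental group $G$. This is the \emph{Karoubi--Weibel complexity} of Babenko and Moulla~\cite{BM}. Its value is known in few cases, among them free groups and surface groups (see~\cite{BM}) and the groups that occur on at most eight vertices~\cite{GMMP}. The related problem of prescribing torsion in homology was solved up to a constant factor by Newman~\cite{Newman}.

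Triangulations of the $n$-torus need $\exp(\Omega(\sqrt n))$ vertices~\cite{FHMNV}, but its fundamental group can be realized on far fewer. Frick and Superdock~\cite{FS} proved that $\KW(\Z^n)$ is $O(n)$ and $\Omega(n^{3/4})$, and conjectured that it is $\Omega(n)$. We improve both of their bounds:

\begin{theorem}\label{main}
As $n\to\infty$, the following hold.
\begin{enumerate}[(a)]
\item Some simplicial complex with fundamental group $\Z^n$ has
$$O\left(\frac{n\,\log\log\log n}{\sqrt{\log n\,\log\log n}}\right)$$
vertices.
\item Every simplicial complex with fundamental group $\Z^n$ has at least $n\exp(-O(\sqrt{\log n}))$ vertices.
\end{enumerate}
\end{theorem}

The two parts are Theorems~\ref{upper} and~\ref{lower}. Thus the conjecture is false, although the exponent it predicts is correct. The corresponding statement for group presentations is Theorem~\ref{presentations}.

For the upper bound, we must impose $\binom n2$ commutation relations with far fewer than $n^2$ edges. We use \emph{separated} complexes, in which each triangle is the support of a cup product of two $1$-cocycles. Each triangle of such a complex can be made to impose its own commutator, so the task is to find separated complexes with many triangles per edge. A tensor power of one triangle has $\Theta(\log N)$ triangles per edge, where $N$ is its size, and this gives $O(n/\sqrt{\log n})$ vertices. To get past this bound we replace the triangle by a large abelian cover of a small complex, and let all factors of the power share a single copy of the deck group.

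For the lower bound, we choose $\binom n2$ triangles whose area bivectors are linearly independent. Any collection of these triangles with many more triangles than edges has a large first Betti number. On the other hand, we find a dense collection with enough expansion to make its first Betti number small. Bounding cohomology through the expansion of links goes back to Garland~\cite{Garland}, and bounding eigenvalue multiplicities through the expansion of small sets is an idea of Arora, Barak and Steurer~\cite{ABS}.

Our bounds do not determine the order of magnitude of $\KW(\Z^n)$, and we leave the following open:

\begin{question}
Is $\KW(\Z^n)=n/(\log n)^{1/2+o(1)}$?
\end{question}

All complexes are finite, logarithms are natural unless a base is shown, and $[n]=\{1,\dots,n\}$. We write $\one[\,\cdot\,]$ for an indicator function and $x_+$ for $\max(x,0)$.

\section{Upper bound}

In this section we prove Theorem~\ref{main}(a). We first show that a separated complex with many triangles per edge yields a small complex with fundamental group $\Z^n$, and then we construct such separated complexes.

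\begin{definition}
A \emph{tripartite complex} is a $2$-dimensional simplicial complex whose vertices have types $1,2,3$, with adjacent vertices of different types. We write its triangles as $abc$, where $a,b,c$ have types $1,2,3$, and orient its edges cyclically, $1\to2\to3\to1$. A \emph{cocycle} is an integer function $\alpha$ on the edges with $\alpha(ab)+\alpha(bc)+\alpha(ca)=0$ for every triangle $abc$.

The complex is \emph{separated} if for each triangle $t$ there are cocycles $\alpha_t,\beta_t$ with values in $\{0,\pm1\}$ such that, for every triangle $abc$,
$$\alpha_t(ab)\,\beta_t(bc)\neq0\iff abc=t.$$
\end{definition}

This property passes to subcomplexes. For any simplicial complex $Y$, let $G(Y)$ be the group generated by the oriented edges of $Y$, subject to $vu=(uv)^{-1}$ for each edge and $uv\cdot vw\cdot wu=1$ for each triangle. Our first lemma says that $k^2$ extra relations cost only $O(k)$ vertices. As in~\cite{FS,Newman}, we save vertices by identifying them.

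\begin{lemma}\label{realize}
Let $Y$ be a simplicial complex on at most $k$ vertices. If $G$ is obtained from $G(Y)$ by adding at most $k^2$ generators, and relators of total length at most $k^2$, then $\KW(G)=O(k)$.
\end{lemma}

\begin{proof}
We may assume $\dim Y\le2$. Splitting long relators with new generators, and padding short ones with the letter $1$, we obtain $O(k^2)$ added generators and $O(k^2)$ added relators, all of length three. Add to $Y$ a disjoint edge for each added generator and a disjoint triangle for each added relator. Then $G$ is obtained from the group of the new complex by declaring some edges \emph{trivial} and imposing equalities $e=e'$ between oriented edges. Arranging the edges that represent a given generator in a chain, we may assume that each edge occurs in at most two equalities.

For each equality $p_0q_0=p_3q_3$, add four vertices $p_1,q_1,p_2,q_2$ and the triangles $p_ip_{i+1}q_{i+1}$ and $p_iq_iq_{i+1}$ for $i=0,1,2$. Declare the edges $p_ip_{i+1}$ and $q_iq_{i+1}$ trivial. This gives a complex $Y'$ such that $G$ is $G(Y')$ modulo the trivial edges. For an absolute constant $\Delta$, there are at most $\Delta k^2$ new vertices, each of degree at most $\Delta$, and the vertices of $Y$ have degree at most $\Delta k$.

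Give each vertex of $Y$ its own color. Color the new vertices one at a time with other colors, so that
\begin{itemize}
\item no color is used more than $k$ times;
\item vertices at distance one or two have different colors;
\item no two edges receive the same pair of colors.
\end{itemize}
Each color class meets at most $\Delta k$ edges. So at each step the three conditions exclude at most $\Delta k$, $\Delta+\Delta^2k$ and $\Delta^2k$ colors, and $O(k)$ colors suffice. Identifying vertices of equal color gives a simplicial complex whose edges and triangles correspond bijectively to those of $Y'$. Finally, add a vertex $u$ adjacent to all others, and a triangle $uvw$ for each trivial edge $vw$. Contracting the edges at $u$ shows that the fundamental group is $G$.
\end{proof}

\begin{lemma}\label{pack}
A tripartite complex with $E$ edges and $T$ triangles has a subcomplex $Z$ with at least $T/2$ triangles and the following property. For every $M$ there is a simplicial complex $Y$ on $O(\sqrt{ME}+E)$ vertices such that $G(Y)$ is the free product of $M$ copies of $G(Z)$.
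\end{lemma}

\begin{proof}
Let $P=6E$, and give the vertices independent uniform labels $\phi(v)\in\Z/P$. Call an edge $uv$ \emph{bad} if another edge with the same types has the same difference $\phi(v)-\phi(u)$. A triangle has a bad edge with probability at most $3E/P=1/2$. Fix $\phi$ so that at least $T/2$ triangles have no bad edge, and let $Z$ consist of these triangles and their faces.

Let $R=\lceil\sqrt{M/P}\rceil$. For $s\in\Z/P$ and $y_1,y_2\in\Z/R$, put $y_3=y_1+y_2$ and map each vertex $v$ of $Z$, of type $i$, to $(i,\phi(v)+s,y_i)$. The image of an edge determines its types and its difference, hence the edge itself, and then $s,y_1,y_2$. So we may take $Y$ to be the union of the images of $Z$ under $M$ of these $PR^2$ maps. It has at most $3PR$ vertices.
\end{proof}

The next proof borrows two devices. Antipodal pairs supply induced matchings, as in~\cite{AMS}, and long words are computed once and reused, as in~\cite{Lupanov}.

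\begin{proposition}\label{transfer}
Suppose that some separated complex has $E$ edges and $T\ge E$ triangles. Then $\KW(\Z^n)=O(n\sqrt{E/T})$ for all $n\ge2T^6$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Let $Z$ be given by Lemma~\ref{pack}. Let $r$ be least with $(4/3)^r\ge T^2$, so that $2^r\le2T^5$. Put $m=\lceil n/2^r\rceil\ge T$ and $n'=2^rm$, so that $n\le n'\le2n$. We present $\Z^{n'}$ with basis $x_{u,i}$, where $u\in\{0,1\}^r$ and $i\in[m]$.

Two distinct points of $\{0,1\}^r$ are antipodal in exactly one of the $3^r$ subcubes. In each subcube, divide the antipodal pairs into \emph{batches} of pairs $\{u_t,v_t\}$ indexed by the triangles $t$ of $Z$, with fewer than $T$ pairs left over. There are $B\le4^r/T$ batches. Define a group $G$ by adding the following to the generators $x_{u,i}$.
\begin{enumerate}[(1)]
\item If $u=v$, or if $\{u,v\}$ is left over, impose $[x_{u,i},x_{v,j}]=1$ for all $i,j$.
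\item For each batch, each $i\in[m]$ and each edge $e$ of $Z$, add generators defined by
$$\lambda_i(e)=\prod_t x_{u_t,i}^{\alpha_t(e)},\qquad \mu_i(e)=\prod_t x_{v_t,i}^{\beta_t(e)},$$
with the products taken in a fixed order.
\item For each batch and all $i,j\in[m]$, add a copy of $G(Z)$. In it, set $e=\lambda_i(e)\mu_j(e)$ if $e$ goes from type $3$ to type $1$, and $e=\mu_j(e)\lambda_i(e)$ otherwise.
\end{enumerate}
The $x_{u,i}$ generate $G$. Since $\alpha_t$ and $\beta_t$ are cocycles, there is a homomorphism $G\to\Z^{n'}$ taking the $x_{u,i}$ to a basis. So $G\cong\Z^{n'}$ once we show that $x_{u,i}$ and $x_{v,j}$ always commute.

We use induction on the Hamming distance of $u$ and $v$. By (1), it suffices to treat the pairs of a batch. Fix a batch and $i,j$, and write $x_t=x_{u_t,i}$ and $y_t=x_{v_t,j}$. Non-antipodal points of a subcube are closer than antipodal ones, so by induction the subgroups $\langle x_t,y_t\rangle$ commute with each other. Hence $\lambda_i(ab)\lambda_i(bc)\lambda_i(ca)=1$ for every triangle $abc$, and likewise for $\mu_j$. The relator of the triangle $t=abc$ in (3) therefore equals
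$$\mu_j(ab)\lambda_i(ab)\,\mu_j(bc)\lambda_i(bc)\,\lambda_i(ca)\mu_j(ca)=\mu_j(ab)\,[\lambda_i(ab),\mu_j(bc)]\,\mu_j(ab)^{-1}.$$
Since $Z$ is separated,
$$1=[\lambda_i(ab),\mu_j(bc)]=\prod_s\big[x_s^{\alpha_s(ab)},y_s^{\beta_s(bc)}\big]=[x_t^{\pm1},y_t^{\pm1}],$$
which completes the induction. Killing $n'-n$ basis elements gives $\Z^n$.

We used $M=Bm^2\le n'^2/T$ copies of $G(Z)$. There are at most $3^rTm^2\le n'^2/T$ relations in (1). Those in (2) have total length $O(BmET)=O(ME)$, and the equations for the edges in (3) have total length $O(ME)$. So Lemmas~\ref{pack} and~\ref{realize} apply with $k=O(n\sqrt{E/T})$.
\end{proof}

We now turn to constructing separated complexes. Say that a finite abelian group $\Gamma$ acts \emph{by deck transformations} on a tripartite complex if it preserves types, acts freely on vertices, and satisfies
\begin{equation}\label{deck}
\text{if $uv$ and $(gu)(g'v)$ are both edges, where $g,g'\in\Gamma$, then $g=g'$.}
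\end{equation}
The point of the next lemma is that $|\Gamma|$ is not raised to the power $d$.

\begin{lemma}\label{power}
Let $\Gamma$ act by deck transformations on a separated complex $X$, with $E_0$ orbits of edges and $T_0$ orbits of triangles. For every $d\ge1$ there is a separated complex with $3|\Gamma|E_0^d$ edges and $d|\Gamma|T_0E_0^{d-1}$ triangles.
\end{lemma}

\begin{proof}
Let $\Gamma_0=\{g\in\Gamma^d:\sum_lg_l=0\}$, and denote $\Gamma_0$-orbits of $d$-tuples by brackets. For an edge $e$ of $X$, let $\partial_ie$ be its vertex of type $i$ if it has one, and $e$ itself otherwise. Apply $\partial_i$ coordinatewise to $d$-tuples $\mathbf e$ of edges. The new complex has the following faces.
\begin{itemize}
\item Its vertices of type $i$ are the orbits $[\partial_i\mathbf e]$.
\item For each orbit $[\mathbf e]$ and each pair of types $\{i,i'\}$, it has an edge \emph{labeled} $[\mathbf e]$, which joins $[\partial_i\mathbf e]$ to $[\partial_{i'}\mathbf e]$.
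\item Consider a tuple with a triangle $abc$ in one position $j$ and edges elsewhere. Its orbit gives a triangle \emph{of direction $j$}. The edges of this triangle of types $12$, $23$, $31$ are labeled by putting $ab$, $bc$, $ca$ in position $j$.
\end{itemize}
If $\partial_ie'=g\,\partial_ie$ and $\partial_{i'}e'=g'\partial_{i'}e$ with $i\ne i'$, then $g=g'$ and $e'=ge$, by~\eqref{deck} and freeness. So distinct edges have distinct pairs of endpoints. The labels of a triangle determine its direction, and then, by freeness, the orbit it came from. Thus we have a tripartite complex with the stated numbers of faces.

Fix a triangle $\tau$ of direction $j$, represented by a triangle $t$ in position $j$ and edges $u_lv_l$ in the positions $l\ne j$, where $u_l$ has smaller type than $v_l$. For a vertex $v$ of $X$, let $\delta v$ be the cocycle that is $1$ on edges entering $v$, is $-1$ on edges leaving $v$, and vanishes elsewhere. On edges labeled $[\mathbf e]$, put
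$$\alpha_\tau=\sum_{g\in\Gamma_0}\alpha_t(g_je_j)\prod_{l\ne j}\delta v_l(g_le_l),\qquad
\beta_\tau=\sum_{g'\in\Gamma_0}\beta_t(g'_je_j)\prod_{l\ne j}\delta u_l(g'_le_l).$$
These are cocycles, because every factor is one. For $l\ne j$ at most one translate of $e_l$ contains a given vertex. So each sum has at most one nonzero term, and the values lie in $\{0,\pm1\}$.

Consider the product of $\alpha_\tau$ on the $12$-edge and $\beta_\tau$ on the $23$-edge of a triangle. If the direction is $l\ne j$, the product is zero: either $v_l$ has type $3$ and $\delta v_l$ vanishes on all $12$-edges of $X$, or $u_l$ has type $1$ and $\delta u_l$ vanishes on all $23$-edges. Now let the direction be $j$, with $abc$ in position $j$ and $e_l$ elsewhere. Nonzero terms require $v_l\in g_le_l$ and $u_l\in g'_le_l$ for all $l\ne j$. By~\eqref{deck} this means $g_l=g'_l$ and $g_le_l=u_lv_l$. Then also $g_j=g'_j$, and the product is nonzero exactly when $g_j(abc)=t$. So it is nonzero on $\tau$ and on no other triangle.
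\end{proof}

\begin{remark}
Take $X$ to be one triangle and $\Gamma=0$. For $d=2$ the labels form the $3\times3$ pattern of the Mermin--Peres square~\cite{Mermin}. For $d$ proportional to $\log n$, Proposition~\ref{transfer} already gives $\KW(\Z^n)=O(n/\sqrt{\log n})$.
\end{remark}

To do better we need $T_0/E_0$ to be much larger than $\log E_0$, while $\Gamma$ may be very large. We build such complexes by coning off complete bipartite subgraphs of a bipartite graph.

\begin{definition}
Fix $q\ge2$. A \emph{board} of \emph{degree} $D\ge1$ consists of finite nonempty sets $A,C$, a finite abelian group $\Gamma$, a map $\gamma\colon A\times C\to\Gamma$, and a family of \emph{rectangles} $R=R_A\times R_C\subseteq A\times C$ with $|R_A|=|R_C|=q$, such that:
\begin{itemize}
\item every pair $(a,c)$ lies in exactly $D$ rectangles;
\item on each rectangle $R$ we can write $\gamma(a,c)=\varphi_R(a)+\psi_R(c)$.
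\end{itemize}
The \emph{cells} are the elements of $A\times C\times\Gamma$. The \emph{grids} over $R$ are the $|\Gamma|$ sets
$$\{(a,c,\psi_R(c)+g):(a,c)\in R\},\qquad g\in\Gamma.$$
On a grid, a function of cells becomes a function of $(a,c)\in R$. A $\{0,1\}$-valued function of cells is \emph{admissible} if on each grid it depends only on $a$ or only on $c$.

The board is \emph{separated} if for each grid $Q$ and each cell $(a_0,c_0,g_0)\in Q$ there are admissible functions $h,h'$ such that:
\begin{enumerate}[(1)]
\item on $Q$, we have $h=\one[a=a_0]$ and $h'=\one[c=c_0]$;
\item on each other grid, $h$ depends only on $c$ or $h'$ depends only on $a$.
\end{enumerate}
\end{definition}

The \emph{transpose} of a board exchanges $A$ with $C$ and negates $\gamma$. The bijection $(a,c,g)\mapsto(c,a,g-\gamma(a,c))$ takes grids to grids. Exchanging $h$ with $h'$, we see that the transpose of a separated board is separated.

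\begin{lemma}\label{cone}
A separated board of degree $D$ gives a separated complex on which $\Gamma$ acts by deck transformations, with $(1+2D/q)|A||C|$ orbits of edges and $D|A||C|$ orbits of triangles.
\end{lemma}

\begin{proof}
Take $A\times\Gamma$ and $C\times\Gamma$ as the vertices of types $1$ and $3$. View the cell $(a,c,g)$ as an edge between $(a,g-\gamma(a,c))$ and $(c,g)$. Each grid is then a copy of $K_{q,q}$, and we cone it off with a new vertex of type $2$. Translation by $\Gamma$ satisfies~\eqref{deck}, and the counts follow because there are $D|A||C|/q^2$ rectangles.

A triangle $t$ is a grid together with one of its cells; take the corresponding $h,h'$. Let $\alpha_t=-h$ on the $31$-edges. In the cone over a grid where $h$ depends only on $c$, let $\alpha_t$ be $0$ on the $12$-edges and $h$ on the $23$-edges. In all other cones let it be $h$ on the $12$-edges and $0$ on the $23$-edges. Define $\beta_t$ from $h'$ in the same way, but make it vanish on the $23$-edges whenever $h'$ depends only on $a$. By (1) and (2), these cocycles single out $t$.
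\end{proof}

We will multiply the degree of a board by $K$ while raising only one of $|A|,|C|$ to the power $K$. On the other side, the following structure takes the place of a Cartesian power.

\begin{lemma}\label{blocks}
Let $2\le K\le|A|$. There are a set $\Xi$ with $|\Xi|\le16|A|^5$, a map $s\colon\Xi\to A$, and $K$ partitions of $\Xi$, whose parts we call \emph{blocks} of \emph{colors} $1,\dots,K$, such that:
\begin{enumerate}[(a)]
\item $s$ maps every block bijectively onto $A$;
\item for each block $F$ there is a map $\pi\colon\Xi\to A$ that agrees with $s$ on $F$ and is constant on every other block that meets $F$ or has the color of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a prime $p$ with $|A|<p\le2|A|$, and regard $A$ as a subset of $\F_p$. Let $\Xi=(\F_p^2\otimes\F_p^2)\times A$, and let $s$ be the projection to $A$. With $\nu(x)=(x,x^2)$, the blocks of color $k$ are the fibers of $\kappa_k(v,a)=v+\nu(k)\otimes\nu(a)$. Then (a) holds.

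Let $F$ have color $k$. Suppose $\xi_0\in F$ and $\xi_1\ne\xi_0$ lie in a common block of color $l\ne k$, and put $a_i=s(\xi_i)$. Then
\begin{align*}
\kappa_k(\xi_1)-\kappa_k(F)&=(\nu(k)-\nu(l))\otimes(\nu(a_1)-\nu(a_0))\\
&=(k-l)(a_1-a_0)\,(1,k+l)\otimes(1,a_1+a_0).
\end{align*}
This tensor is nonzero. It determines $l$ and $a_1+a_0$, then $a_1-a_0$, and so, as $p$ is odd, $a_0$. We may therefore set $\pi=a_0$ on the whole block of color $k$ through $\xi_1$. Set $\pi=s$ on $F$, and let $\pi$ be any constant on the remaining blocks of color $k$.
\end{proof}

\begin{lemma}\label{multiply}
Let $2\le K\le q$. From a separated board of degree $D$ with data $A,C,\Gamma$, we obtain a separated board of degree $KD$, for the same $q$, with
$$|A'|\le16|A|^5,\qquad|C'|=|C|^K,\qquad\log|\Gamma'|\le16K|A|^4\log(|\Gamma||C|).$$
\end{lemma}

\begin{proof}
Give $C$ the structure of a cyclic group. Let $A'=\Xi$ be as in Lemma~\ref{blocks}, let $C'=C^K$, and let $\Gamma'$ be the product of one copy of $\Gamma\times C$ for each block. For a block $F$ of color $k$, define
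$$\gamma'(\xi,\mathbf c)_F=\begin{cases}\big(\gamma(s(\xi),c_k),\,c_k\big)&\text{if }\xi\in F,\\ 0&\text{otherwise.}\end{cases}$$
The rectangles \emph{along} $F$ are obtained by choosing an old rectangle $R$, fixing $c_l$ for all $l\neq k$, and requiring $\xi\in F$ and $(s(\xi),c_k)\in R$. On such a rectangle the $F$-component of $\gamma'$ splits as required, and the other components depend only on $\xi$. So we have a board of degree $KD$ and of the stated size.

Write cells as $(\xi,\mathbf c,\rho)$, where $\rho_F=(g_F,w_F)\in\Gamma\times C$. On a grid along a block $F$ of color $k$, the quantities
\begin{equation}\label{constants}
c_l\quad(l\ne k),\qquad \rho_{F'}\quad(F'\ne F),\qquad c_k-w_F
\end{equation}
are constant, while $(s(\xi),c_k,g_F)$ runs through an old grid. These constants and the old grid determine the new grid. It follows that each function $\iota_l=c_l-\sum_{F'\text{ of color }l}w_{F'}$ is constant on every grid.

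Fix a cell in a grid $Q'$ along a block $F$ of color $k$. Let $h,h'$ belong to the corresponding old cell and grid, and let $\pi$ be as in Lemma~\ref{blocks}(b). Let $\cN$ be the set of blocks other than $F$ that meet $F$. Let $\chi$ indicate that all $\rho_{F'}$ with $F'\in\cN$ take the same values as on $Q'$. Let $\chi'$ indicate the same for all $\rho_{F'}$ with $F'\notin\cN\cup\{F\}$ and for all $\iota_l$. Put
$$H=\chi\cdot h(\pi(\xi),c_k,g_F),\qquad H'=\chi'\cdot\one[\xi\in F]\cdot h'(s(\xi),c_k,g_F).$$
We check the required properties on a grid along a block $F'$. Recall that on any grid $\rho$ depends only on $\mathbf c$.
\begin{itemize}
\item If $F'=F$, then $\chi$ and $\chi'$ are constant, so $H$ and $H'$ are constant multiples of $h$ and $h'$ on an old grid. If $\chi\chi'=0$, one of them vanishes. If $\chi\chi'=1$, the constants~\eqref{constants} are those of $Q'$, and conditions (1) and (2) are inherited from $h,h'$.
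\item If $F'\in\cN$, then $\pi$ is constant, so $H$ depends only on $\mathbf c$. The color of $F'$ is not $k$, so $\chi'$, $c_k$ and $g_F$ are constant, and $H'$ depends only on $\xi$.
\item If $F'$ is disjoint from $F$, then $H'=0$. If $F'$ has color $k$, then $\pi$ is constant and $H$ depends only on $\mathbf c$. Otherwise $\chi$, $c_k$ and $g_F$ are constant, and $H$ depends only on $\xi$.
\end{itemize}
So $H$ and $H'$ are admissible and satisfy (1) and (2).
\end{proof}

Applying this lemma once on each side gives the upper bound.

\begin{theorem}\label{upper}
We have $\KW(\Z^n)=O\big(n\log\log\log n/\sqrt{\log n\log\log n}\,\big)$.
\end{theorem}

\begin{proof}
Let $K\ge2$ and $q=K^2$. The board with $A=C=[q]$, $\Gamma=0$ and one rectangle is separated of degree $1$. Lemma~\ref{multiply} turns it into a separated board of degree $K$ with
$$|A|\le K^{O(1)},\qquad|C|=K^{2K},\qquad\log|\Gamma|\le K^{O(1)}.$$
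Transpose this board and apply Lemma~\ref{multiply} again. The result has degree $K^2=q$, and $|A|$, $|C|$ and $\log|\Gamma|$ are all at most $K^{O(K)}$. By Lemma~\ref{cone} we obtain a separated complex with
$$T_0/E_0=K^2/3,\qquad \max(E_0,\,T_0,\,\log|\Gamma|)\le K^{\lambda K}$$
for an absolute constant $\lambda$.

For large $n$, let $K$ be greatest with $K^{\lambda K}\le\sqrt{\log n}$, so that $K=\Theta(\log\log n/\log\log\log n)$. Apply Lemma~\ref{power} with $d=\lfloor\log n/(4\log\log n)\rfloor$. We get a separated complex with $E$ edges and $T$ triangles, where
$$T\le d\,e^{\sqrt{\log n}}(\log n)^{d/2}\le n^{1/8+o(1)},\qquad
\frac TE=\frac{dK^2}{9}=\Theta\left(\frac{\log n\,\log\log n}{(\log\log\log n)^2}\right).$$
Proposition~\ref{transfer} completes the proof.
\end{proof}

\begin{remark}
Frick and Superdock also ask about $(\Z/k)^n$~\cite[Question~1.2]{FS}. For fixed $k$ the same upper bound holds, since we need only add relators of total length $kn$ in Proposition~\ref{transfer}. The argument of the next section uses real coefficients and does not apply to these groups.
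\end{remark}

\section{Lower bound}

In this section we prove Theorem~\ref{main}(b). We work with a structure that records only which triangles share an edge, so that edges and vertices can be split freely. Throughout, $\{i,j,k\}=\{1,2,3\}$.

\begin{definition}
A \emph{system} is a finite nonempty set $S$ with three partitions $\cP_1,\cP_2,\cP_3$. Let $N(S)=\sum_i|\cP_i|$ be the number of parts, and call $\delta(S)=|S|/N(S)$ the \emph{density}. A \emph{subsystem} is a nonempty subset with partitions that refine the induced ones.

View the elements of $S$ as the edges of a bipartite multigraph on $\cP_j\sqcup\cP_k$. The \emph{links of type $i$} are the edge sets of its components.

The system is \emph{independent} if there are maps $x_1,x_2,x_3$ from $S$ to a real vector space such that $x_i$ is constant on the parts of $\cP_i$, $x_1+x_2+x_3=0$, and the bivectors $x_1(t)\wedge x_2(t)$, $t\in S$, are linearly independent.
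\end{definition}

Subsystems of independent systems are independent. We use the counting measure on $S$. Let $E_i$ and $J_i$ be the operators on $\R^S$ that average over the parts of $\cP_i$ and over the links of type $i$, respectively. They are orthogonal projections with doubly stochastic matrices, and $E_jJ_i=J_iE_j=J_i$.

A \emph{cocycle} is a triple $(f_1,f_2,f_3)$ in $\R^S$ with $E_if_i=f_i$ and $f_1+f_2+f_3=0$. It is \emph{harmonic} if $J_if_j=J_if_k$ for all $i$. Let $b(S)$ be the dimension of the space of harmonic cocycles.

\begin{lemma}\label{count}
If $S$ is independent, then $|S|-N(S)\le\binom{b(S)}2$.
\end{lemma}

\begin{proof}
Call the span of the triples $(u,-u,0)$ with $J_3u=u$, and of their cyclic analogues, the space of \emph{coboundaries}. The harmonic cocycles form its orthogonal complement among all cocycles.

The functions $z\in\R^S$ that sum to zero on every part form a space of dimension at least $|S|-N(S)$. Each defines an alternating form on cocycles,
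$$\omega_z(f,g)=\langle z,f_1g_2-f_2g_1\rangle.$$
For cocycles, the expression $f_1g_2-f_2g_1$ is unchanged by a cyclic shift of the indices. If $f=(u,-u,0)$ with $J_3u=u$, then $\omega_z(f,g)=\langle z,ug_1\rangle+\langle z,ug_2\rangle=0$, because $ug_1$ is constant on the parts of $\cP_1$ and $ug_2$ on those of $\cP_2$. So $\omega_z$ is an alternating form on cocycles modulo coboundaries, a space of dimension $b(S)$.

Suppose $\omega_z=0$. Composing $(x_1,x_2,x_3)$ with linear functionals gives cocycles, and evaluating $\omega_z$ on these shows that $\sum_tz(t)\,x_1(t)\wedge x_2(t)=0$. Hence $z=0$, and the map $z\mapsto\omega_z$ is injective.
\end{proof}

Our aim is to find, in any system of high density, a subsystem that violates this inequality.

\begin{definition}\label{expanding}
Let $0<\varepsilon<1/4$ and $m\ge3$, and put $r=\exp\sqrt{\log m}$. A system $S$ is \emph{$(\varepsilon,m)$-expanding} if the following hold for all $i,j,k$.
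\begin{enumerate}[(1)]
\item We have $m/2\le|S|\le m$ and $N(S)\le m/4$.
\item Let $L$ be a link of type $i$, and let $U,W\subseteq L$ be unions of parts of $\cP_j$ and of $\cP_k$, respectively. If $|U|,|W|\le|L|/(200r)$, then $|U\cap W|\le\varepsilon(|U|+|W|)$.
\item Let $U$ be a union of links of type $i$, and $W$ a union of parts of $\cP_i$. If $|U|,|W|\le m^{0.9}$, then $|U\cap W|\le r^{-8}(|U|+|W|)$.
\item The $\ell^2$ operator norm of $E_jE_k-J_i$ is at most $1-(\log m)^{-3}$.
\end{enumerate}
\end{definition}

For (4) we use Cheeger's inequality~\cite[Chapter~2]{Chung} in the following form. Suppose that every cut of a connected multigraph has at least $\phi$ times as many edges as the smaller of the degree sums of its two sides. Then the second largest eigenvalue of the normalized adjacency matrix is at most $1-\phi^2/2$.

\begin{lemma}\label{extract}
For all $\varepsilon$ and $m_0$ there is a constant $C$ such that every system $S$ with $\delta(S)\ge C\exp(C\sqrt{\log|S|})$ has an $(\varepsilon,m)$-expanding subsystem for some $m\ge m_0$.
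\end{lemma}

\begin{proof}
Let $c=2\log(8000/\varepsilon)+1$. For a subsystem $S'$, let $s_i(S')$ be the largest size of a link of type $i$, and put
$$\Phi(S')=\log\delta(S')-c\sum_{i=1}^3\sqrt{\log s_i(S')}-200\sqrt{\log|S'|}.$$
Choose a subsystem $S_1$ that maximizes $\Phi$, and write $m=|S_1|$, $\delta=\delta(S_1)$ and $s_i=s_i(S_1)$. If $C\ge3c+200$, then $\log m\ge\Phi(S_1)\ge\Phi(S)\ge\log C$, so we may assume that $m$ is as large as we wish. Links do not grow when we pass to a subsystem, and $200(1-\sqrt{0.9})>10$. So maximality gives:
\begin{equation}\label{small}
\text{every subsystem of $S_1$ with at most $m^{0.9}$ elements has density at most $\delta r^{-10}$.}
\end{equation}
Applied to a single element, this shows $\delta\ge r^{10}/3$. Let $D=\lceil\delta\rceil$, and cut each part of $S_1$ into as few pieces of size at most $D$ as possible. There are now at most $m/\delta+3m/D\le4m/\delta\le8m/D$ parts.

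A \emph{cluster of type $i$} is a set of $w\ge1$ vertices of the multigraph on $\cP_j\sqcup\cP_k$ that satisfies $wD\le s_i/r$ and spans at least $\varepsilon Dw/100$ edges. For each $i$, take a maximal family of disjoint clusters of type $i$. Suppose it covers at least $m/(20D)$ vertices. Then the edges inside its clusters form a subsystem with at least $\varepsilon m/2000$ elements, and so with density at least $\varepsilon\delta/8000$. The links of type $i$ of this subsystem have size at most $s_i/r$. Since
$$\sqrt{\log s_i}-\sqrt{\log(s_i/r)}\ge\frac{\log r}{2\sqrt{\log s_i}}\ge\frac12,$$
it has a larger value of $\Phi$ than $S_1$, a contradiction. So we lose at most $3m/20$ elements by deleting all parts covered by the three families, together with their elements. We do so.

Let $\phi=1/(200\log_2(3m))$, and repeat the following steps as long as one applies.
\begin{itemize}
\item If a part has fewer than $D/100$ elements, delete them.
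\item If the vertices of a link split into sets of sizes $1\le w\le w'$ with fewer than $\phi Dw$ edges between them, delete these edges.
\end{itemize}
Steps of the first kind delete at most $0.08m$ elements. In a step of the second kind, charge $\phi D$ to each of the $w$ vertices. A part is a vertex of two multigraphs, and the number of vertices in its component is at least halved whenever it is charged there. So it is charged at most $2\log_2(3m)$ times, and these steps also delete at most $0.08m$ elements.

The remaining system has at least $m/2$ elements, and its parts have sizes between $D/100$ and $D$. Condition (1) holds because $8m/D\le m/4$. In (2), the sets $U$ and $W$ consist of $w\le100(|U|+|W|)/D$ parts in all, so $wD\le s_i/r$. By the maximality of our families these parts did not form a cluster, and hence $|U\cap W|\le\varepsilon Dw/100\le\varepsilon(|U|+|W|)$. In (3), the set $U\cap W$ meets at most $100(2|U|+|W|)/D$ parts, so~\eqref{small} gives $|U\cap W|\le200r^{-10}(|U|+|W|)$, which suffices.

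Finally, on each link of type $i$, the nonzero singular values of $E_jE_k$ are the positive eigenvalues of the normalized adjacency matrix. Subtracting $J_i$ removes the top one. As no step of the second kind applies, Cheeger's inequality bounds the others by $1-\phi^2/2$, and (4) follows.
\end{proof}

To use conditions (2) and (3), we pass from sets to functions.

\begin{lemma}\label{truncate}
Let $\cP,\cP'$ be partitions of a finite set, and let $E'$ average over the parts of $\cP'$. Suppose that $|U\cap W|\le\varepsilon(|U|+|W|)$ whenever $U$ and $W$ are unions of parts of $\cP$ and of $\cP'$, respectively, each of size at most $v$. If $f\ge0$ is constant on the parts of $\cP$ and $\theta=\|f\|_1/v$, then
$$\|(E'f-\theta)_+\|_2\le2\sqrt\varepsilon\,\|(f-\theta)_+\|_2.$$
\end{lemma}

\begin{proof}
Put $u=(f-\theta)_+$ and $w=(E'f-\theta)_+$. Both have support of size at most $v$, and
$$\|w\|_2^2=\langle w,E'f-\theta\rangle=\langle w,f-\theta\rangle\le\langle w,u\rangle.$$
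So it suffices to show that $\langle u,w\rangle\le2\sqrt\varepsilon$ after rescaling $u$ and $w$ to unit vectors. Integrating the hypothesis over the level sets $\{u^2>y\}$ and $\{w^2>y\}$ gives $\|\min(u,w)\|_2^2\le2\varepsilon$. Also $\|\max(u,w)\|_2^2\le2$. Now apply the Cauchy--Schwarz inequality to $uw=\min(u,w)\max(u,w)$.
\end{proof}

\begin{lemma}\label{walk}
Let $S$ be $(\varepsilon,m)$-expanding with $m$ sufficiently large, and put $\eta=2\sqrt\varepsilon$. Let $Q$ be an alternating product of $l\ge1$ factors $E_j,E_k$. Then for all $f\in\R^S$,
\begin{equation}\label{nash}
\|E_iQf\|_2\le(\eta^{l-1}+r^{-1})\|f\|_2+m^{-0.4}\|f\|_1.
\end{equation}
The same holds for $Q=J_i$, with $l=\infty$ and $\eta^\infty=0$.
\end{lemma}

\begin{proof}
We may assume $f\ge0$. With $\theta=\|f\|_1/m^{0.9}$, condition (3) and Lemma~\ref{truncate} give $\|(E_iJ_if-\theta)_+\|_2\le2r^{-4}\|f\|_2$. Moreover $\|\min(E_iJ_if,\theta)\|_2^2\le\theta\|f\|_1$. Hence
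$$\|E_iJ_if\|_2\le2r^{-4}\|f\|_2+m^{-0.45}\|f\|_1,$$
which settles the case $Q=J_i$.

The operators $E_j$ and $E_k$ preserve the sum over each link $L$ of type $i$. On $L$, we can therefore apply Lemma~\ref{truncate}, using condition (2), to each factor of $Q$ after the first, always with $\theta=200rJ_if$. Summing squares over the links gives
$$\|(Qf-200rJ_if)_+\|_2\le\eta^{l-1}\|f\|_2.$$
So $\|E_iQf\|_2\le\eta^{l-1}\|f\|_2+200r\|E_iJ_if\|_2$, and~\eqref{nash} follows because $r\to\infty$ and $r=m^{o(1)}$.
\end{proof}

\begin{lemma}\label{betti}
There are $\varepsilon$ and $m_0$ such that every $(\varepsilon,m)$-expanding system with $m\ge m_0$ has $b(S)\le m^{0.45}$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ so that $\eta=3^{-24}$. We construct a matrix of small Frobenius norm that fixes $f_1$ for every harmonic cocycle $(f_1,f_2,f_3)$.

From $f_1=-E_1f_3-E_1f_2$ and $f_2=-E_2f_3-E_2f_1$ we obtain
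$$f_1=-E_1f_3+E_1E_2f_3+E_1E_2f_1.$$
Let $Q_l=E_1E_2E_1\cdots$ have $l$ factors. By condition (4), $\|Q_l-J_3\|\le(1-(\log m)^{-3})^{l-1}$. Iterating the identity, and using $J_3f_1=J_3f_2=-\frac12J_3f_3$, we get
$$f_1=-\tfrac12J_3f_3+\sum_{l\ge1}(-1)^l(Q_l-J_3)f_3.$$
Let $M=\lceil(\log m)^5\rceil$. The tail $R=\sum_{l>2M}(-1)^l(Q_l-J_3)$ has norm at most $1/m$. So for every $g\in\R^S$,
$$\langle f_1,g\rangle=\sum_P\langle f_3,E_3P^{\mathsf T}g\rangle,$$
where $P$ ranges over the operators $(-1)^lQ_l$ with $l\le2M$, to which we assign \emph{length} $l$, and the operators $-\frac12J_3$ and $R$, to which we assign length $\infty$. Each $E_3P^{\mathsf T}$ has norm at most $1$ on both $\ell^1$ and $\ell^2$, and satisfies the bound~\eqref{nash} for its length.

In the same way we pass from $f_3$ to $f_2$, and from $f_2$ back to $f_1$. This gives a family of $(2M+2)^3$ operators $B$, not depending on the cocycle, with $\langle f_1,g\rangle=\sum_B\langle f_1,Bg\rangle$. If the three factors of $B$ have lengths $l_1,l_2,l_3$, then
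\begin{equation}\label{round}
\|Bg\|_1\le\|g\|_1,\qquad\|Bg\|_2\le\theta_B\|g\|_2+m^{-0.4}\|g\|_1,\qquad\theta_B:=\eta^{(l_1+l_2+l_3)/6}+r^{-1}.
\end{equation}
Indeed, if some length is at least $2$, apply~\eqref{nash} to the longest factor. Otherwise $B=-E_1E_2E_3E_1$, and we apply~\eqref{nash} with $i=2$ and $Q=E_3E_1$. For large $m$,
$$\sum_B\theta_B^{1/4}\le\Big(\sum_{l\ge1}3^{-l}\Big)^3+(2M+2)^3r^{-1/4}\le\frac12.$$
In particular $r^{-1}\le\theta_B\le1/2$.

For a product $W$ of operators $B$, let $\theta_W$ be the product of the corresponding numbers $\theta_B$. Start with the family consisting of the empty product. As long as some member $W$ has $\theta_W>m^{-0.4}$, replace it by all the products $BW$. This preserves the properties
$$\langle f_1,g\rangle=\sum_W\langle f_1,Wg\rangle,\qquad\sum_W\theta_W^{1/4}\le1.$$
When the process stops, $m^{-0.4}r^{-1}\le\theta_W\le m^{-0.4}$ for every member. So there are at most $m^{0.1}r^{1/4}$ members. By~\eqref{round} and induction, $\|Wg\|_2\le\theta_W\|g\|_2+2m^{-0.4}\|g\|_1$, so each column of $W$ has $\ell^2$ norm at most $3m^{-0.4}$. The matrix $\Sigma=\sum_WW$ therefore has squared Frobenius norm at most
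$$m\,\big(3m^{-0.3}r^{1/4}\big)^2=9m^{0.4}r^{1/2}.$$
Since $\Sigma^{\mathsf T}f_1=f_1$, the first components of harmonic cocycles form a space of dimension at most $9m^{0.4}r^{1/2}$. By symmetry so do the second components, and these two determine the third. Hence $b(S)\le18m^{0.4}r^{1/2}\le m^{0.45}$.
\end{proof}

\begin{proposition}\label{density}
There is an absolute constant $C$ such that every independent system satisfies $\delta(S)<C\exp(C\sqrt{\log|S|})$.
\end{proposition}

\begin{proof}
Take $\varepsilon$ and $m_0>4^{10}$ as in Lemma~\ref{betti}, and $C$ as in Lemma~\ref{extract}. If the bound fails, there is an independent $(\varepsilon,m)$-expanding system $S'$ with $m\ge m_0$. Then Lemmas~\ref{count} and~\ref{betti} give $m/4\le|S'|-N(S')\le m^{0.9}$, a contradiction.
\end{proof}

As in~\cite{FS}, we return to complexes by way of presentations. Contracting a spanning tree in a connected complex on $v$ vertices gives a presentation of its fundamental group with at most $\binom v2$ generators and with relators of length at most three.

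\begin{theorem}\label{presentations}
Let $g(n)$ be the least number of generators in a presentation of $\Z^n$ whose relators have length at most three. Then
$$n^2\exp(-O(\sqrt{\log n}))\le g(n)\le O\left(\frac{n^2(\log\log\log n)^2}{\log n\,\log\log n}\right).$$
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{upper}. For the lower bound, take such a presentation with $g(n)$ generators, and pad each relator to length three with the letter $1$. Let $x_1(t),x_2(t),x_3(t)\in\Z^n$ be the images of the letters of the relator $t$. Their sum is zero.

We claim that the bivectors $x_1(t)\wedge x_2(t)$ span $\bigwedge^2\R^n$. Let $\omega$ be an alternating form with $\omega(x_1(t),x_2(t))=0$ for all $t$. Make $\R^n\times\R$ a group by
$$(x,y)(x',y')=(x+x',\,y+y'+\omega(x,x')).$$
Send each generator, with image $x\in\Z^n$, to $(x,0)$. The relator $t$ goes to $(0,\omega(x_1(t),x_2(t)))=(0,0)$, so this defines a homomorphism on $\Z^n$, and its image is abelian. The commutator of $(x,0)$ and $(x',0)$ is $(0,2\omega(x,x'))$. Hence $\omega=0$, which proves the claim.

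Choose a set $S$ of $\binom n2$ relators with linearly independent bivectors, and let $\cP_i$ be the partition of $S$ by the value of $x_i$. This is an independent system with $N(S)\le3(2g(n)+1)$. Proposition~\ref{density} gives
$$\binom n2\le3C\,(2g(n)+1)\exp\big(C\sqrt{2\log n}\,\big),$$
and the lower bound follows.
\end{proof}

\begin{theorem}\label{lower}
We have $\KW(\Z^n)\ge n\exp(-O(\sqrt{\log n}))$.
\end{theorem}

\begin{proof}
Combine $\binom{\KW(\Z^n)}2\ge g(n)$ with Theorem~\ref{presentations}.
\end{proof}

\end{document}
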